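\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{^\circ}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The local crystallographic restriction]{The local crystallographic restriction for Delone sets in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Dolbilin's crystalline kernel conjecture. There is an absolute constant $k$ such that, for every Delone set in $\R^3$ with parameters $(r,R)$, each ball of radius $kR$ contains a point whose $2R$-cluster admits only rotations of order $1$, $2$, $3$, $4$ or $6$. In particular, a Delone set with mutually equivalent $2R$-clusters has no local five-fold symmetry, as conjectured by Dolbilin, Garber, Leopold and Schulte.
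\end{abstract}

\maketitle

\section{Introduction}

A rotation that preserves a three-dimensional lattice has order $1$, $2$, $3$, $4$ or $6$. This crystallographic restriction concerns the global symmetry of a periodic structure. Local five-fold symmetry, in contrast, is common: icosahedral clusters occur in complex alloys and in quasicrystals. The local theory begun by Delone, Dolbilin, Shtogrin and Galiulin \cite{local} asks which facts of crystallography follow from local conditions alone. It is therefore natural to ask whether \emph{every} atom of a structure can have a forbidden symmetry in its own neighborhood.

A set $X\subset\R^3$ is a \emph{Delone set} with parameters $(r,R)$ if every open ball of radius $r$ contains at most one of its points and every closed ball of radius $R$ contains at least one. The \emph{$2R$-cluster} of $x\in X$ consists of the points of $X$ at distance at most $2R$ from $x$. The \emph{local group} $S_x(2R)$ is the finite group of isometries that fix $x$ and preserve this cluster. The \emph{crystalline kernel} of $X$ is the set of points $x$ for which all rotations in $S_x(2R)$ have order $1$, $2$, $3$, $4$ or $6$. Our main result is Conjecture~1 of Dolbilin \cite{Dol21}.

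\begin{theorem}\label{thm:main}
There is an absolute constant $k$ such that the crystalline kernel of every Delone set in $\R^3$ with parameters $(r,R)$ meets every ball of radius $kR$. In particular, the kernel is a Delone set.
\end{theorem}

The theorem assumes neither periodicity nor any relation between different clusters, and $k$ does not depend on $R/r$. For sets with equivalent clusters it has the following consequence, whose first assertion was conjectured in \cite[Section 7]{DGLS}.

\begin{corollary}\label{cor:main}
If all $2R$-clusters of a Delone set in $\R^3$ are congruent under center-preserving isometries, then its local group contains no rotation of order $5$. Moreover, this group is one of the $32$ crystallographic point groups.
\end{corollary}

Section~\ref{hist} describes earlier work and the plan of the proof. Sections~\ref{stars} and~\ref{junctions} determine the structure of a hypothetical counterexample at small distances. Sections~\ref{unit} and~\ref{balls} contain the two main geometric steps, which are combined in Section~\ref{final}. Three special configurations are treated in Appendix~\ref{appendix}.

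\section{History and plan of the proof}\label{hist}

Shtogrin observed that a Delone set with equivalent $2R$-clusters has no local rotation of order above $6$; see \cite[Theorem 4.1]{DGLS}. Dolbilin \cite{Dol21} proved that in an arbitrary Delone set the points without such rotations meet every ball of radius $16.4R$. Both arguments use a descent: a regular polygon with at least seven vertices has side shorter than its circumradius. This fails for pentagons.

Dolbilin \cite{Dol21} stated three conjectures on five-fold axes, all of which follow from Theorem~\ref{thm:main}, and noted that the question was open even for regular systems. Dolbilin and Shtogrin \cite{DS21,DS22} studied the problem further and solved its planar analogue. For a survey see \cite{Dol24}.

Our starting point is the classical proof of the crystallographic restriction, in which two nearest centers of rotation are rotated about each other. In space, a nearest pair need not give a contradiction. Its points may share an axis, or they may belong to a small icosahedral cluster. We call the axes \emph{compatible} in these cases, and study a nearest pair with incompatible axes instead.

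Let $\delta$ be the distance of such a pair. Section~\ref{unit} shows that the pair cannot exist if the local rotations act up to distance $1.176\,\delta$. Section~\ref{balls} shows that $2R$ is always this large. Since a nearest pair need not exist, the final step is a rescaling and compactness argument, of the kind known as point picking in geometric analysis. All numerical estimates can be checked with a pocket calculator.

\section{Stars and shells}\label{stars}

We write $|xy|$ for the distance between $x$ and $y$, and put
\begin{gather*}
\lambda=2\sin36\dg=1.17557\ldots,\qquad \mu=1/\lambda=0.85065\ldots,\qquad \Lambda=1.176,\\
\iota=\arccos\tfrac1{\sqrt5}=63.43\ldots\dg,\qquad \alpha_0=90\dg-\tfrac\iota2=58.28\ldots\dg,\qquad \nu=2-\tfrac2{\sqrt5}=1.10557\ldots
\end{gather*}

A \emph{star} $\Sigma$ is the set of six lines joining opposite vertices of a regular icosahedron. Its rotation group is denoted $I_\Sigma$. A point lies \emph{on} $\Sigma$ if it lies on one of these lines, and its \emph{radius} is its distance from the center $o$.

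The twelve points of radius $c$ on $\Sigma$ form an icosahedron with edge $\sqrt\nu\,c$. Its edges make the angle $\alpha_0$ with the radii, and $\sin\alpha_0=\mu$. The three-fold axis of a face makes the angle $37.38\dg$ (sine $0.60706$, cosine $0.79465$) with the rays through its vertices. Every direction is within this angle of one vertex, and within $\iota$ of two adjacent vertices. Points $u,w$ of radii $a,b$ on different lines of $\Sigma$ satisfy
\begin{equation}\label{eq:dist}
|uw|^2\geq(a-b)^2+\nu ab,
\end{equation}
with equality on adjacent rays.

Two lines are \emph{compatible} if they coincide or meet at the angle $\iota$. Two distinct compatible lines belong to a unique star.

\begin{lemma}\label{lem:three}
A line compatible with two distinct lines of a star belongs to that star. Hence, if distinct stars $\Sigma,\Sigma'$ share a line, no other line of $\Sigma$ is compatible with another line of $\Sigma'$.
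\end{lemma}

\begin{proof}
No triangle has all its angles in $\{\iota,180\dg-\iota\}$, so the line passes through the center. At most four lines through the center make the angle $\iota$ with both given lines, and the star contains four.
\end{proof}

\begin{definition}
A \emph{system} is a set $X\subset\R^3$, not necessarily discrete, in which every point $x$ has an \emph{axis} $\ell_x\ni x$ and an order $n_x\in\{5,7,8,9,\ldots\}$ with the following property. The rotation $g_x$ through $360\dg/n_x$ about $\ell_x$ maps every $z\in X$ with $|xz|<\Lambda$ to a point of $X$.
\end{definition}

We say that such a point $z$ is \emph{in range} of $x$. If $\rho=\dist(z,\ell_x)>0$, its orbit under $g_x$ is a regular polygon in $X$, the \emph{ring} of $z$ about $\ell_x$. The side of the ring is $\lambda\rho$ if $n_x=5$, and at most $0.868\rho$ otherwise. Distinct points of $X$ at distance less than $1$ are \emph{mates}. Until the end of Section~\ref{balls} we assume:
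\begin{equation}\tag{H}
\text{mates have compatible axes.}
\end{equation}

Two mates are \emph{coaxial} if their axes coincide. Otherwise they form an \emph{oblique pair}, and their axes determine the \emph{star of the pair}. A point of the pair is \emph{inner} if its radius does not exceed that of the other point, and is a \emph{hub} if it is the center. A \emph{shell} of $\Sigma$ is an icosahedron on $\Sigma$ whose twelve vertices belong to $X$, have their axes in $\Sigma$, and have order $5$.

\begin{lemma}\label{lem:shell}
Let $u,w$ be an oblique pair with star $\Sigma$ and center $o$. Then $n_u=n_w=5$, and the following hold.
\begin{enumerate}
\item[(i)] If $w\neq o$, then $w$ is a vertex of a shell of $\Sigma$. Its edge is $\lambda\dist(w,\ell_u)\leq\lambda|uw|$, and is at most $|uw|$ if $w$ is inner.
\item[(ii)] If $u=o$, then all mates of $u$ have their axes in $\Sigma$.
\end{enumerate}
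\end{lemma}

\begin{proof}
Both radii are less than $1/\sin\iota<1.119$. If $w\notin\ell_u$, then $n_u=5$. Indeed, otherwise $g_uw$ is within $0.78|ow|$ of $w$. It is a mate of $u$ and $w$, so it lies on $\Sigma$ by Lemma~\ref{lem:three}, contrary to \eqref{eq:dist}. The bound for an inner point also follows from \eqref{eq:dist}.

{\bf Case 1.} $0<|ou|\leq|ow|$. The vertex $g_wu$ adjacent to $u$ is a mate of $u$ and $w$, so its axis is in $\Sigma$. Repeating this with pairs of adjacent vertices gives the shell of $u$. Each vertex of the icosahedron through $w$ is within $|uw|$ of the five vertices of this shell on the adjacent rays. So if it belongs to $X$, then its axis is in $\Sigma$, its order is $5$, and its neighbors belong to $X$. This gives the shell of $w$.

{\bf Case 2.} $u=o$. Put $b=|uw|$, and let $z\in X$ be a point of radius $b$ on $\Sigma$, off $\ell_u$. Suppose $\ell_z\notin\Sigma$. Then $\ell_z$ meets $\ell_u$ in the mirror image of $u$ in the plane of the ring of $z$. By Case 1, $z$ lies on a shell centered there. This shell contains the ring of $z$, and a point $z^*\in\ell_u$ at distance $(1-2/\sqrt5)b$ from $u$, on the side away from $z$. So $z$ is not in the ring of $w$. But then $w,z^*$ is an oblique pair with star $\Sigma$, and Case 1 gives $\ell_z\in\Sigma$ after all.

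Thus every such $z$ has its axis in $\Sigma$. The argument of the first paragraph, applied to a neighbor of $z$ and with $u$ as the common mate, gives $n_z=5$. Successive rotations now show that all twelve vertices belong to $X$.

Let $z$ be any mate of $u$. If $b\leq2/\sqrt5$, then $z$ is at distance less than $1$ from a vertex off $\ell_u$, and so $\ell_z\in\Sigma$. For $2/\sqrt5\leq b<1$ we use the following fact.
\begin{itemize}
\item[($*$)] If $|oz'|\leq\lambda$ and $oz'$ makes the angle $\alpha_0$ or $\iota$ with a line $\ell\in\Sigma$, then $z'$ is at distance less than $1$ from a vertex of radius $b$ off $\ell$.
\end{itemize}
It holds because $z'$ is within $32.1\dg$ of such a vertex. Suppose $\ell_z\notin\Sigma$, and let $\Sigma'$ be the star of $u,z$. Put $z'=z$ if $u$ is its center, and $z'=g_zu$ otherwise. By what we have shown, $\ell_{z'}\in\Sigma'\setminus\{\ell_u\}$, so ($*$) contradicts Lemma~\ref{lem:three}. This proves (ii). In particular the two vertices on $\ell_u$ have axis $\ell_u$, and they have order $5$ as before.
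\end{proof}

By (ii), whether or not $z$ is a hub, we have:
\begin{itemize}
\item[(F)] If $z$ lies on the axis of a mate $w$, then the axes of $z$ and of all its mates are compatible with $\ell_w$.
\end{itemize}

\begin{lemma}\label{lem:orbit}
Let $\Sigma$ be a star and $z\in X$.
\begin{enumerate}
\item[(i)] If $z$ is in range of two vertices of shells of $\Sigma$ with different axes, then $I_\Sigma z\subset X$.
\item[(ii)] Let $z$ be a mate of a vertex $v$ of a shell of $\Sigma$, with $z\notin\ell_v$ and $\ell_z\notin\Sigma$. Then $z$ is not on $\Sigma$. Suppose that $\gamma\in I_\Sigma$ moves $\ell_v$, that $\gamma z\in X$, and that $\gamma$ moves $z$ by less than $1$. Then $z,\gamma z$ is an oblique pair, and its star differs from that of $v,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $v$ be either vertex. If $\gamma\in I_\Sigma$ and $\gamma z\in X$, then $\gamma z$ is in range of $\gamma v$, so $\gamma g_vz\in X$. The rotations at the two vertices generate $I_\Sigma$.

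(ii) By Lemma~\ref{lem:three}, $z$ is nearer to $v$ than to any vertex off $\ell_v$, so it is not on $\Sigma$. If $\ell_{\gamma z}$ were in the star of $v,z$, it would be compatible with $\ell_v$ and $\ell_{\gamma v}$. Then $\gamma z$ would lie on $\Sigma$, and so would $z$.
\end{proof}

To apply (ii) we need two displacements. Let $v,v_1$ be adjacent vertices. Suppose that $z$ has distance $\rho$ from $\ell_v$, and that its azimuth about $\ell_v$ differs from that of $v_1$ by $\psi\leq36\dg$. Let $\xi$ be its distance from the bisector plane of $vv_1$, on the side of $v$. The half-turn exchanging $v$ and $v_1$, and the three-fold rotation of the face at $vv_1$ on the side of $z$, move $z$ by distances whose squares are, respectively,
\begin{equation}\label{eq:move}
4\xi^2+4\rho^2\sin^2\psi\qquad\text{and}\qquad(2\xi+\zeta)^2+3\zeta^2,\quad\text{where }\zeta=\rho\sin(36\dg-\psi).
\end{equation}

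\section{Junctions and small rings}\label{junctions}

A \emph{junction} is a point that belongs to two oblique pairs with different stars. It is not a hub, by Lemma~\ref{lem:shell}(ii), so it lies on a shell of each star. A \emph{core point} is a vertex of a shell with edge less than $1$.

\begin{proposition}\label{prop:junction}
Let $v$ be a junction with stars $\Sigma,\Sigma'$ and shells $S,S'$ with edges $e\leq E$. Then $E\geq1$ and $e>0.618\lambda$. If $e<1$, then no neighbor of $v$ in $S$ is in range of a vertex off $\ell_v$ of a shell of $\Sigma'$.
\end{proposition}

\begin{proof}
Let $\ell=\ell_v$, let $o,o'$ be the centers, and let $c,C$ be the radii of $S,S'$. Note that $E<\lambda$.

{\bf Step 1.} \emph{The point $v$ lies between $o$ and $o'$.} Each star supplies either a hub or a ring of mates of $v$, with axes in that star other than $\ell$, and lying within the angle $\alpha_0$ of the direction from $v$ to its center. For this take the neighbors of $v$ if the edge is less than $1$, and otherwise the inner partner of $v$. If the centers were on the same side, two such points with azimuths differing by at most $36\dg$ would subtend at most $\alpha_0<60\dg$ at $v$. They would be less than $1$ apart, contrary to Lemma~\ref{lem:three}.

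Let $u$ be a neighbor of $v$ in $S$, and $u'$ a neighbor in $S'$ whose azimuth differs from that of $u$ by $\psi\leq36\dg$. Then
\begin{equation}\label{eq:uu}
1\leq|uu'|^2\leq e^2+E^2-2eE\cos72\dg.
\end{equation}
Apply \eqref{eq:move} to $u$ and the edge $vu'$. Here $\rho=\mu e$ and
\[2\xi=E+0.5528e-1.4472e\cos\psi,\qquad 2\xi+\zeta=E+0.5528e-1.1708e\cos(36\dg-\psi).\]
Take the half-turn if $\psi\leq23\dg$ and the three-fold rotation otherwise. This element $\gamma\in I_{\Sigma'}$ moves $u$ by a distance $\sigma$ with
\begin{equation}\label{eq:sigma}
\sigma^2\leq\max\{(E-0.779e)^2+0.442e^2,\ (E-0.588e)^2+0.11e^2\}.
\end{equation}

{\bf Step 2.} \emph{We have $E\geq1$.} Suppose $E<1$. By \eqref{eq:uu}, $E\geq\mu$, $e>0.618E$, and $u$ is in range of $u'$. Hence $\gamma u\in X$ and $\sigma\leq0.71E$. By Lemma~\ref{lem:orbit}, $u$ is a junction, with edges $e$ and at most $\lambda\sigma<0.84E$. Both edges are again less than $1$, and their sum has dropped by at least $0.16\mu$. This cannot be repeated indefinitely.

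It follows that a core point lies on only one shell with edge less than $1$. We call the star of this shell \emph{its} star. If two core points are mates, the axis of one of them belongs to both their stars. Indeed, either they are coaxial, or the star of the pair is the star of its inner point.

{\bf Step 3.} Suppose that $e<1$ and that $u$ is in range of a vertex off $\ell$ of a shell of $\Sigma'$. Then $\gamma u\in X$. It is a mate of $\gamma v$ at distance $\mu e$ from $\gamma\ell$, so it is a core point whose star contains $\gamma\ell$. If $\sigma<1$, the axis of $u$ or of $\gamma u$ would be compatible with $\ell$ and $\gamma\ell$. Then $u$ would lie on $\Sigma'$, contrary to Lemma~\ref{lem:orbit}. So $\sigma\geq1$, and \eqref{eq:sigma} leaves two possibilities:
\[e<0.28,\qquad\text{or}\qquad e<0.41\ \text{ and }\ E>1.13.\]

The partner of $v$ in $\Sigma'$ has some radius $C-t<C$, and \eqref{eq:dist} gives $t^2+\nu C(C-t)<1$. Thus $t<1$, and $t<0.9$ if $E>1.13$. The point $v'$ of the segment $vo'$ with $|vv'|=t$ belongs to $X$, and in both cases
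\[|uv'|^2=t^2+e^2+2te\cos\alpha_0<1.38.\]
By Lemma~\ref{lem:orbit}(i), $X$ contains the point $v^*$ of the ray $ou$ at distance $t$ beyond $u$. Now $v^*$ and $u'$ have radii $c+t$ and $C$ about centers that are $c+C$ apart. Since $\psi\leq36\dg$, expanding their distance gives
\[|v^*u'|^2\leq t^2+\nu C(C-t)-(c+t)(0.683C-\nu c)<1.\]
By (F), $\ell_{u'}$ is compatible with $\ell_u$, contrary to Lemma~\ref{lem:three}.

This proves the last assertion. In particular $|uu'|>\lambda$ if $e<1$, and then \eqref{eq:uu} gives $e>0.618\lambda$.
\end{proof}

\begin{corollary}\label{cor:core}
Let $u,v$ be adjacent vertices of a shell of $\Sigma$ with edge less than $1$. If $z$ is a mate of $v$ and is in range of $u$, then $\ell_z\in\Sigma$.
\end{corollary}

\begin{proof}
Otherwise $v$ is a junction, and the proposition forces $z$ to be the center $o'$. But \eqref{eq:uu} and $e>0.7$ give $|uu'|<|uo'|$, so $u'$ is in range of $u$, a contradiction.
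\end{proof}

Call an oblique pair \emph{small} if the shells provided by Lemma~\ref{lem:shell}(i) have edges less than $1$. Pairs shorter than $\mu$ are small. All small pairs through one point have the same star.

\begin{lemma}\label{lem:ring}
Let $P$ be a ring with side less than $1$ whose oblique sides are small. (The latter is automatic if the side is less than $\mu$.) Then $P$ is a pentagon of core points in one shell, and the axis of $P$ belongs to the star of this shell.
\end{lemma}

\begin{proof}
Let $P$ have $n$ vertices. Some side is oblique; let $\Sigma$ be its star. The two adjacent sides cannot both be coaxial, because $720\dg/n\notin\{\iota,180\dg-\iota\}$. So two consecutive sides are oblique, and five consecutive vertices lie on $\Sigma$.

A plane through the center contains at most two lines of $\Sigma$, and these meet a circle in at most four points. Hence the plane of $P$ misses the center, and the five vertices lie on five different lines. These lines lie on a right circular cone about the sixth line. The plane cuts the cone in a conic that has five points in common with a circle. So the conic is a circle, the plane is perpendicular to the sixth line, and the claim follows.
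\end{proof}

Every proof so far uses only points within an absolutely bounded distance of those in the statement. The results therefore remain valid near the center of a large ball, if the rotations and (H) are given only in that ball.

\section{Pairs at distance one}\label{unit}

\begin{theorem}\label{thm:unit}
In a system satisfying {\rm(H)}, points at distance exactly $1$ have compatible axes.
\end{theorem}

Call a pair $x,y$ \emph{critical} if $|xy|=1$ and its axes are incompatible. Throughout this section $x,y$ is a critical pair.

\begin{lemma}\label{lem:hub}
A critical pair contains no hub.
\end{lemma}

\begin{proof}
Let $x$ be a hub, with star $\Sigma$ and a shell of radius $b<1$. If $b<2/\sqrt5$, then $y$ is a mate of two adjacent vertices, so $\ell_y\in\Sigma$. Otherwise the vertex $v$ nearest to $y$ has $|vy|<0.65$. The pair $v,y$ is oblique, and its star $\Sigma'$ does not contain $\ell_x$. The center $o'$ of $\Sigma'$ is not $v$, by Lemma~\ref{lem:shell}(ii), and is not $x$, since $|vo'|<0.73$.

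So $g_yx$ is adjacent to $x$ on an icosahedron about $o'$. By ($*$) it is at distance less than $1$ from a vertex $v^*\notin\ell_v$ of the shell of $\Sigma$. It also lies on the axis of its mate $g_yv$. By (F), $\ell_{v^*}$ is compatible with $g_y\ell_v$, contrary to Lemma~\ref{lem:three}.
\end{proof}

Let $x$ be a vertex of a shell with center $o$ and edge $e$. Suppose that $|xz|=t$, that $z-x$ makes the angle $\beta$ with $x-o$, and that $z$ is at distance at least $1$ from the five neighbors of $x$. The neighbor of nearest azimuth gives
\begin{equation}\label{eq:beta}
\sqrt3\,te\cos(\beta_0-\beta)\leq t^2+e^2-1,\qquad\beta_0=127.377\ldots\dg,
\end{equation}
because $\sin\alpha_0\cos36\dg\sin\beta-\cos\alpha_0\cos\beta=\frac{\sqrt3}2\cos(\beta_0-\beta)$.

\begin{lemma}\label{lem:cone}
Let $x$ belong to an oblique pair with star $\Sigma$ and center $o$. Let its shell $S$ have radius $c$ and edge $e$, and let $\alpha$ be the angle between $y-x$ and $x-o$.
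\begin{enumerate}
\item[(i)] If $e<1$, or if $y$ is not a core point, then $\sqrt3\cos(\beta_0-\alpha)\leq e$.
\item[(ii)] Let $e<1$. Then $\alpha<72.7\dg$, and $x$ is a vertex of $S$ nearest to $y$. Points on $\Sigma$ of radius less than $c$ are at distance more than $1$ from $y$. Points of the ray $ox$ with radius in $(c,1.5)$ are at distance less than $1$ from $y$, so $\Sigma$ has no shell with such a radius.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:beta} it suffices to show that $y$ is not a mate of a neighbor $v$ of $x$. For $e<1$ this is Corollary~\ref{cor:core}.

Let $e\geq1$, and suppose $y$ is a mate of $v$. The pair $v,y$ is oblique and $y$ is neither a hub nor a core point, so $|vy|\geq\mu$. No neighbor of $v$ is a mate of $y$, so $x$ is a nearest one. Apply \eqref{eq:move} to $y$ and the edge $vx$, with $\rho<1$ and $0<\xi=(1-|vy|^2)/2e<0.139$. Using the half-turn when $\psi\leq18\dg$, and the three-fold rotation otherwise, we move $y$ by less than $0.8$. By Lemma~\ref{lem:orbit}, $y$ belongs to a small oblique pair, a contradiction.

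(ii) The bound on $\alpha$ follows from (i). No neighbor of $x$ is nearer to $y$ than $x$ is, so $x$ is a nearest vertex and $y$ is within $37.38\dg$ of the ray $ox$. The foot of $y$ on this ray has radius $c+\cos\alpha\geq1.309\sin\alpha$. Hence $c+2\cos\alpha\geq\max\{2\cos\alpha,\,1.309\sin\alpha+\cos\alpha\}>1.5$, and the assertions follow.
\end{proof}

From now on $\alpha,\alpha'\in[0,90\dg]$ denote the angles that the line $xy$ makes with $\ell_x,\ell_y$. Put
\[q_\pm=g_x^{\pm1}y,\qquad p_\pm=g_y^{\pm1}x,\qquad s=|yq_\pm|=2\sin\tfrac\theta2,\qquad s'=|xp_\pm|=2\sin\tfrac{\theta'}2 .\]
Call \emph{upward} a ray of $\ell_x$ from $x$ that makes the angle $\alpha$ with $y-x$. The \emph{longitude} of a point is its azimuth about the line $xy$, measured from this ray. If $n_x=5$ and $\alpha>0$, then $q_\pm$ have longitudes $\pm\chi_0$, where
\begin{equation}\label{eq:chi}
\cot\chi_0=\cos\alpha\tan36\dg.
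\end{equation}

\begin{lemma}\label{lem:mutual}
We have $n_x=n_y=5$ and $s,s'\geq1$.
\end{lemma}

\begin{proof}
First we show that $y\notin\ell_x$ implies $s\geq1$, and hence $n_x=5$. Suppose $s<1$. At least one $q\in\{q_+,q_-\}$ forms an oblique pair with $y$. We claim that any such pair is an edge of a shell.

If $x,q$ is critical, the inner one of $y,q$ is a core point. If it is not critical, the angle between $qy$ and $\ell_q$ has cosine $\sin\iota\sin(180\dg/n_x)$. Then the edge $\lambda\dist(y,\ell_q)$ of the shell of $y$ equals $s$ if $n_x=5$, and is less than $0.95$ otherwise. In both cases Lemma~\ref{lem:cone}(ii) shows that $y$ and $q$ are vertices of one shell, both nearest to $x$. Nearest vertices are mutually adjacent, which proves the claim.

The angle $q_+yq_-$ is therefore $60\dg$ if both pairs are oblique, and $\alpha_0$ or $180\dg-\alpha_0$ if one is coaxial. None of these is an angle of a ring.

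It remains to exclude $x\in\ell_y$. In that case $y\notin\ell_x$, so $n_x=5$, $\alpha\geq\alpha_0$ and $138\dg<2\chi_0\leq180\dg$. The ring of $q_+$ about $\ell_y$ lies on a circle through $q_-$ of radius at most $\sin72\dg$. If $n_y=5$ and the ring contains $q_-$, then $\chi_0=72\dg$. By \eqref{eq:chi} this gives $\alpha=\iota$, so the axes are compatible.

Otherwise the ring has a point $w\neq q_-$ within $0.83$ of $q_-$. Then $y,g_xw$ is a small oblique pair, and both its points are at distance $1$ from $x$. By Lemma~\ref{lem:cone}(ii) they are vertices of one shell nearest to $x$. But $x\in\ell_y$ has only one nearest vertex.
\end{proof}

Thus $\alpha,\alpha'\geq\alpha_0$, $\theta,\theta'\in[60\dg,72\dg]$ and $\chi_0\in[69\dg,90\dg]$. Likewise, the longitudes of $p_+$ and $p_-$ are at least $138\dg$ apart. By Lemma~\ref{lem:cone}(i), a shell through $x$ has edge at least $\sqrt3\cos(\beta_0-\alpha_0)>0.618$. Consequently,
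\begin{equation}\label{eq:axial}
\text{every mate of $x$ at distance less than $0.525$ lies on $\ell_x$,}
\end{equation}
and similarly for $y$.

Let $p\in\{p_\pm\}$ have longitude $\chi$, and let $\beta$ be the angle between $p-x$ and the upward ray. Then
\begin{equation}\label{eq:cos}
\cos\beta=\tfrac{s'}2\cos\alpha+\sqrt{1-s'^2/4}\,\sin\alpha\cos\chi .
\end{equation}
Let $q\in\{q_\pm\}$ have longitude differing from $\chi$ by $\Delta$, and let $\theta,\theta'\leq\theta_1\leq72\dg$. Cylindrical coordinates about $xy$ give
\begin{equation}\label{eq:pq}
|pq|^2\leq(1-2\cos\theta_1)^2+4\sin^2\theta_1\sin^2\tfrac\Delta2,
\end{equation}
with equality if $\theta=\theta'=\theta_1$. In particular, $|pq|<\mu$ if $\Delta\leq42\dg$.

Write $q=gy$ and $p=hx$, where $g=g_x^{\pm1}$ and $h=g_y^{\pm1}$. The points $g^{-1}p$ and $h^{-1}q$ belong to $X$, and are at distance $|pq|$ from $y$ and $x$, respectively. By Lemma~\ref{lem:twist} of the Appendix,
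\begin{equation}\label{eq:off}
g^{-1}p\notin\ell_y\qquad\text{and}\qquad h^{-1}q\notin\ell_x .
\end{equation}

\begin{lemma}\label{lem:nocore}
A critical pair contains no core point.
\end{lemma}

\begin{proof}
Let $x$ be a core point, with notation as in Lemma~\ref{lem:cone}. The upward ray points away from $o$. Choose $p$ with $|\chi|\geq69\dg$; then $p\notin\ell_x$.

Suppose $p$ is at distance less than $1$ from a neighbor of $x$. By Corollary~\ref{cor:core}, it lies on $\Sigma$, with radius $b\leq\lambda/\sin\iota<1.32$. By Lemma~\ref{lem:orbit}(i), $X$ contains the point of radius $b$ on the ray $ox$. Lemma~\ref{lem:cone}(ii) gives $b\geq c$. If $b>c$, that point is a mate of $x$ and $y$, contrary to (F). If $b=c$, then $p$ is a neighbor of $x$ and $s'<1$, which is also impossible.

So \eqref{eq:beta} applies to $p$. As $s'^2-1\leq e\leq1$, it gives $\sqrt3\cos(\beta_0-\beta)\leq s'$. Since $\beta\leq\alpha+60\dg$, we get $\beta<80.2\dg$, and \eqref{eq:cos} gives $|\chi|<102\dg$. Hence some $q$ has $\Delta\leq33\dg$ and $|pq|<\mu$. By \eqref{eq:off}, $y$ is a core point as well.

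Now $\alpha,\alpha'<72.7\dg$, so $s,s'<1.1225$ and $\theta,\theta'<68.3\dg$. The same estimates give $\beta<77.8\dg$, $|\chi|<97\dg$ and $\Delta\leq28\dg$. By \eqref{eq:pq}, $|pq|<0.521$. This contradicts \eqref{eq:axial} and \eqref{eq:off}.
\end{proof}

\begin{lemma}\label{lem:py}
Let $p\in\{p_\pm\}$, and suppose the pair $p,y$ is not critical. Then either $y\in\ell_p$ and $s'=\sqrt\nu$, or $s'=1$ and a rotation through $72\dg$ about $\ell_p$ takes $x$ to $y$.
\end{lemma}

\begin{proof}
The axes $\ell_p,\ell_y$ are distinct and determine a star. If $y$ is its center, the first alternative holds. Otherwise the icosahedra on it through $p$ and $y$ have edges $s'\geq1$ and $\sigma>0$. By \eqref{eq:dist}, either $\sigma<1$, or $s'=\sigma=1$ and $xpy$ is a face. The latter is the second alternative.

If $\sigma<1$, then $n_p=5$ by Lemma~\ref{lem:ring}, applied to the ring of $y$. So $g_py$ is a mate of $y$ in a direction at the angle $\alpha_0$ to $\ell_y$. This makes $y$ the inner point of an oblique pair, contrary to Lemmas~\ref{lem:hub} and~\ref{lem:nocore}.
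\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
If $|pq|<1$, then by \eqref{eq:off} and Lemma~\ref{lem:nocore}, $x$ lies on a shell with edge in $[1,\lambda|pq|]$. With Lemma~\ref{lem:cone}(i) we obtain, for all $p$ and $q$,
\begin{equation}\label{eq:kappa}
|pq|\geq\mu,\qquad \frac{1-|pq|^2}{2\lambda}\leq\kappa:=
\begin{cases}0.118&\text{if }\alpha\leq77\dg,\\ 0.051&\text{if }77\dg<\alpha\leq80.2\dg,\\ 0&\text{if }\alpha>80.2\dg.\end{cases}
\end{equation}
If both $p_\pm$ had $|\chi|>90\dg$, one of them would have $|\chi|\leq111\dg$. This gives $\Delta\leq42\dg$ and $|pq|<\mu$. So we may fix $p$ with $|\chi|\leq90\dg$, and then $\beta\leq90\dg$.

Let $\rho=s'\sin\beta$ be the distance of $p$ from $\ell_x$. Let $\psi\in[0,180\dg]$ be its azimuth about $\ell_x$, measured from $y$, and let $q$ have azimuth $72\dg$. From $|py|=1$ we get
\begin{equation}\label{eq:cyl}
\tfrac12s'^2=s'\cos\beta\cos\alpha+\rho\sin\alpha\cos\psi,\qquad |pq|^2=1-2\lambda\rho\sin\alpha\sin(\psi-36\dg).
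\end{equation}

{\bf Case 1.} $0<\rho<\mu^2$. By Lemma~\ref{lem:ring}, $p$ is a core point whose star $\Sigma$ contains $\ell_x$. So $p,y$ is not critical, and by Lemma~\ref{lem:py}, $y$ lies on $\Sigma$. Unless $y$ is on the ray through $p$, it is at distance less than $1$ from the vertex of the shell on its own ray. As $y$ is not a hub, this would give $\ell_y\in\Sigma$. So $y$ lies on the ray through $p$, and $\sin\alpha=\rho+2/\sqrt5$. Then $\rho<0.11$ and $s'\cos\beta\leq\cos\alpha+1/\sqrt5<0.9$, so $s'<1$. Thus this case does not occur.

{\bf Case 2.} $\rho\geq\mu^2$. Now $\beta\geq37.99\dg$, and \eqref{eq:kappa} and \eqref{eq:cyl} give $\psi<47.1\dg$. It follows that $\rho\sin\alpha\cos\psi\geq\rho\sin\alpha\cos36\dg-0.67\kappa$. Therefore
\begin{equation}\label{eq:Phi}
\Phi:=\cos\alpha\cos\beta+\cos36\dg\sin\alpha\sin\beta\leq\frac{s'}2+\frac{0.67\kappa}{s'}\leq\frac\lambda2+0.57\kappa .
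\end{equation}
The function $\Phi$ is concave in each variable, so its minimum over a rectangle is at a corner. For $\alpha\leq77\dg$ we find $\Phi>0.66$, while the right side is less than $0.656$. For $77\dg<\alpha\leq80.2\dg$ we find $\Phi>0.624$, while the right side is less than $0.618$. Hence $\alpha>80.2\dg$.

{\bf Case 3.} $\rho=0$. Then $s'=2\cos\alpha\leq\sqrt\nu$, so $\alpha'\leq\iota$. The pair $y,x$ is therefore in Case 3 too. This is impossible by Lemma~\ref{lem:tetra}.

So every critical pair is in Case 2, with $\alpha,\alpha'>80.2\dg$ and $\psi\leq36\dg$. By Lemma~\ref{lem:cone}(i), no point of a critical pair belongs to an oblique pair. From \eqref{eq:cyl} we get $s'>1.07$, so $p,y$ is critical by Lemma~\ref{lem:py}. The ring of $p$ about $\ell_x$ therefore has side at least $1$, that is, $\rho\geq\mu$.

Now \eqref{eq:Phi} gives $\mu^2\leq\sin\beta\leq0.738$. It then gives $0.67\cos\alpha+0.5854\sin\alpha\leq0.5878$, so $\cos\alpha<0.005$. By symmetry $\cos\alpha'<0.005$. Lemma~\ref{lem:perp} shows that $y$ belongs to an oblique pair, a contradiction.
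\end{proof}

\section{Empty balls}\label{balls}

In this section $R=\Lambda/2=0.588$.

\begin{theorem}\label{thm:balls}
There is an absolute constant $L$ with the following property. A Delone set that meets every closed ball of radius $R$ cannot be a system satisfying {\rm(H)} throughout a ball of radius $L$.
\end{theorem}

For points $z_i$ in a ball of radius $R$, and nonnegative weights $\omega_i$ with sum $1$, we have
\begin{equation}\label{eq:jung}
\sum_{i<j}\omega_i\omega_j|z_iz_j|^2\leq R^2 .
\end{equation}
So among three such points, if two distances are at least $1$, the third is less than $1.055$. Among four, if five distances are at least $1$, the sixth is less than $0.63$; take the weights $0.19,0.19,0.31,0.31$.

\begin{proof}
Suppose the contrary. Each step below uses the preceding steps on a ball larger by an absolute constant, and we suppress these balls.

{\bf Step 1.} \emph{Every oblique pair is small.} Otherwise some star $\Sigma$ has a shell of radius $c\in[0.951,1.119]$, with a face whose vertices all belong to oblique pairs with star $\Sigma$. (If the pair contains a hub, take a face that avoids its axis.) Let $m$ be the point on the axis of this face at distance $0.969$ from the center. It is farther than $R$ from $\Sigma$, so some $z\in X$ off $\Sigma$ has $|mz|\leq R$.

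Let $\zeta$ be the distance of $z$ from this axis. The three-fold rotation $\gamma$ moves $z$ by $\sigma=\sqrt3\zeta$. Number the vertices $v_1,v_2,v_3$ by increasing distance from $z$, and let $\psi_i$ be their azimuths measured from $z$. With $r_0=0.60706c$ and $a=0.969-0.79465c$ we have
\[|zv_i|^2=Q-2\zeta r_0\cos\psi_i,\qquad\text{where}\quad Q\leq R^2+a^2+r_0^2+2a\sqrt{R^2-\zeta^2}.\]
By convexity in $c$, we have $Q\leq0.976$, and $Q\leq0.866$ if $\sigma\geq\mu$.

So $z$ is a mate of $v_1$, which is therefore a junction. By Lemma~\ref{lem:three}, $z$ is not a mate of $v_2$. Hence $\psi_2>90\dg$ and $\psi_1<30\dg$, and
\[|zv_1|^2\leq Q-0.577\sigma,\qquad |zv_2|^2\leq Q+Rr_0<\Lambda^2 .\]
By Proposition~\ref{prop:junction}, oblique pairs at a junction are longer than $0.618$. At $v_1$ this gives $\sigma<\mu$. By Lemma~\ref{lem:orbit}, $z$ is a junction with partners $v_1$ and $\gamma z$, so $\sigma>0.618$. But then $|zv_1|<\mu$ as well, and both pairs at $z$ are small, a contradiction.

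Thus there are no junctions. All mates of a core point have their axes in its star, and Lemma~\ref{lem:ring} applies to every ring with side less than $1$.

\smallskip
In Steps 2 and 3 we suppose that a star $\Sigma$ with center $o$ has a shell with edge less than $1$. Fix the ray from $o$ through the center of one of its faces.

{\bf Step 2.} \emph{This ray contains a point $z\neq o$ of $X$. Moreover, $z$ and a face of core points on $\Sigma$ lie on an empty sphere centered on the ray.}

Let $c$ be the radius of the given shell. Every point within $1.26c$ of $o$ is at distance less than $1$ from a vertex. So the points of $X$ nearest to $o$ lie on $\Sigma$, while those nearest to the point at distance $0.969$ along the ray do not. Some point $m$ in between has a nearest point $v$ on $\Sigma$ and a nearest point $z$ off $\Sigma$.

If $v=o$, then $|om|\leq0.63c$ and $|oz|\leq1.26c$, which is impossible. The radius $b$ of $v$ is less than $0.97$. Since $v$ is nearest to $m$, either $b\leq c$ or $b+c<1.55$. In both cases $v$ is a mate of a vertex on an adjacent ray, so it is a core point. Hence a face $F_0$ of its shell is nearest to $m$. By Lemma~\ref{lem:orbit}(i), the orbit $F_1$ of $z$ under the three-fold rotation lies in $X$.

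Suppose $F_1$ is a triangle. The point $z$ is not a mate of any core point with star $\Sigma$, so by \eqref{eq:jung} the side of $F_1$ is less than $0.92$. Hence the vertices of $F_1$ are core points or hubs with a common star $\Sigma'\neq\Sigma$. The center of $\Sigma'$ is not $m$, for then all vertices of $F_0$ would have their axes in $\Sigma'$. Being nearest to $m$, the vertices of $F_1$ lie on mutually adjacent rays of $\Sigma'$. No two lie on one ray, as the triangle would then have an angle of at least $\iota$. By \eqref{eq:dist}, an equilateral triangle on three such rays has equal radii. So $F_1$ is a face of a shell of $\Sigma'$.

The situation is now symmetric. No vertex of either face is a mate of a core point of the other star, since otherwise all three would be, and the stars would coincide. So we may assume that the circumradii of the faces satisfy $r_0\leq r_1<0.578$. The height $H$ of $F_1$ above $o$ is positive, and
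\[H\leq1.309r_0+2\sqrt{R^2-r_0^2}\leq\min\{1.406,\ 2R+1.309r_1\}.\]
The squared distance of a vertex of $F_1$ from the nearest of the three axes of $F_0$ is positive, and is at most
\[H^2+r_1^2-(0.79465H+0.30353r_1)^2<0.65<\mu^2 .\]
(The left side is convex, so it suffices to check the corners of the region.) By Lemma~\ref{lem:ring}, the three axes belong to $\Sigma'$, a contradiction. So $F_1=\{z\}$, as claimed.

{\bf Step 3.} \emph{All mates are coaxial.} Now let $c$ and $e$ be the radius and edge of the \emph{largest} shell of $\Sigma$ with edge less than $1$. Let $v_1v_2v_3$ be its face about the ray. As $z$ is off $\Sigma$, its axis is compatible with at most one $\ell_{v_i}$. So its rings about these lines have side at least $1$, and $t=|oz|$ is at least $1.4$.

The function $T(c)=0.79465c+R+\sqrt{R^2-0.36852c^2}$ increases up to $c=0.769$ and is always less than $1.557$. By Step 2, $t<1.557$, and $t\leq T(c)$ if $c\leq0.769$. In particular $c>0.28$.

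\emph{Case 3a: $e\geq0.6$.} The bounds on $t$ give $\varrho:=|zv_i|<1.12$. A ring of some $v_i$ about $\ell_z$ has side at least $1$, for otherwise $\ell_z\in\Sigma$. So $n_z=5$, and the smallest wedge with edge $\ell_z$ that contains the face has an angle $\Delta<72\dg$.

The normal to the face from $z$ lies in this wedge. Hence the width of the face across the bisector plane of the wedge is at least $\frac{\sqrt3}2e\cos\frac\Delta2$. It is also at most $2\varrho\sin\frac\Delta2$. So $\Delta\geq0.73e$ in radians. Let $v_i,v_j$ lie on the two sides of the wedge, at distances $\rho_i,\rho_j>0$ from $\ell_z$. For a suitable $h=g_z^{\pm1}$,
\[|hv_i-v_j|^2=e^2+2\lambda\rho_i\rho_j\sin(36\dg-\Delta)\leq e^2+2.95\max\{0,\,0.629-0.73e\}<1 .\]

Thus $hv_i$ lies on $\Sigma$, at distance $\varrho$ from $z$, and it is not a vertex of the face. The only other such points are the second points $v_l^+\in\ell_{v_l}$ at this distance, and their radii exceed $1.1$. By Step 1, $hv_i$ is coaxial with $v_j$, so $hv_i=v_j^+$. Likewise $h^{-1}v_j=v_i^+$. Then $h$ takes the vector $v_i^+-v_i$ to $v_j-v_j^+$. The angle between them is $180\dg-\iota>72\dg$, a contradiction.

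\emph{Case 3b: $e<0.6$.} Let $m$ be the point on the two-fold axis of $v_1v_2$, beyond this edge, with $|mv_1|=R$. Then $H=|om|$ lies in $[0.8,0.992]$, and $t\leq\min\{H+R,1.52\}$. The closed ball of radius $R$ about $m$ contains a point $w\in X$ other than $v_1,v_2$, as one sees by pushing the ball slightly outward. Say $|wv_1|\leq|wv_2|$. We claim that $\ell_z$ is compatible with $\ell_{v_1}$.

Suppose $w$ lies on $\Sigma$. Then it lies on the ray $ov_1$ with radius $b\in(c,1.12)$, and has axis $\ell_{v_1}$. If $b<1$, it would be a mate of $v_2$ and give a larger shell. So $b\geq1$, and then $|wz|^2<0.9$. The claim follows.

Suppose $w$ is off $\Sigma$. Write its height along $om$ as $H+a$. Then
\[\dist(w,\ell_{v_1})^2\leq(H+a)^2\cos^2\alpha_0+R^2-a^2\leq0.382H^2+R^2<\mu^2 .\]
So $w$ is a core point whose star contains $\ell_{v_1}$. It is not a mate of $v_1$, so $a>0$. The ring of $z$ about $\ell_{v_1}$ has a point above each of the two faces at $v_1v_2$; let $z'$ be the one on the side of $w$. The angle $wmz'$ is not obtuse, so
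\[|wz'|^2\leq R^2+0.1274t^2+(0.9342t-H)^2<0.9 .\]
Hence $z$ is a mate of a point in the ring of $w$, and the claim follows again.

Applying the claim to all three edges makes $\ell_z$ compatible with two of the lines $\ell_{v_i}$, a contradiction. So there are no core points, and hence no oblique pairs and no rings with side less than $1$.

{\bf Step 4.} \emph{The set $X$ is a union of rods.} By a \emph{rod} we mean a line of coaxial points of order $5$ with gaps less than $0.63$.

Follow $\ell_u$ in either direction until it leaves the Voronoi cell of $u$. A second nearest point there cannot be off $\ell_u$, since its ring would have side at most $\lambda R<1$. So it is a point $u^+\in\ell_u$, and the two cells share a polygon.

Each edge of this polygon has a third nearest point. This point is not a mate of $u$. Nor is it a mate of $u^+$, since its whole ring would then consist of mates of $u^+$. These third points surround $\ell_u$, so they are not collinear, and two consecutive ones are not mates. These two lie with $u,u^+$ on an empty sphere. By \eqref{eq:jung}, $|uu^+|<0.63$, and $u$ has a point off its axis within $1.055$. The ring of that point shows that $n_u=5$.

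{\bf Step 5.} Take a rod $A$ and call its direction vertical. The union of its Voronoi cells meets each horizontal plane in a convex polygon about the axis. So its boundary is parametrized continuously by azimuth and height. This boundary is covered by the closed sets $P_B$ of points that have a nearest point on another rod $B$. By \eqref{eq:jung}, no point lies in three of them.

The relevant part of $B$ avoids the axis of $A$, and a point of $P_B$ differs in azimuth by less than $90\dg$ from its nearest point on $B$. So each $P_B$ misses some azimuth. Unroll the boundary to a rectangle of width $720\dg$ and height $2000$, and cut each lifted $P_B$ into disjoint closed pieces of width at most $360\dg$.

Lebesgue's covering theorem \cite{HW} says that if finitely many closed sets cover a rectangle, with no point in three of them, then one of them meets two opposite sides. So some $P_B$ meets both the top and the bottom, and $B$ is within $0.002$ radians of the vertical.

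At the top, $P_B$ meets another set of the cover. By \eqref{eq:jung} there are $a\in A$ and $b\in B$ with $|ab|<1.055$, and we take $a$ nearest to $b$. The next point of $B$ is in range of a point of $A$, so $g_ab$ has a mate in a nearly vertical direction. For suitable senses of rotation, the horizontal distance from $g_ab$ to $g_ba$ is, up to $0.01$, that from $a$ to $b$ multiplied by $1-2\cos72\dg$. So it lies between $0.35$ and $0.42$, while the vertical distance is less than $0.33$. Thus $g_ab$ has mates in two different directions, contrary to Step 3.
\end{proof}

\section{The crystalline kernel}\label{final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose no such $k$ exists. Then there are Delone sets $X_j$ with $2R=\Lambda$ whose kernels miss the ball of radius $j^3$ about the origin. Choose a rotation of order $5$ or at least $7$ at each point in this ball. By Theorem~\ref{thm:balls}, for large $j$ there is a pair with incompatible axes, of length $d<1$, within $L$ of the origin.

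If a pair with incompatible axes and length less than $(1-1/j)d$ lies within $jd$ of the first point of our pair, pass to it and repeat. This process stops because $X_j$ is discrete, and it moves us by at most $j^2$. After translating and enlarging $X_j$, we have a pair $x_j=0$, $y_j$ with incompatible axes and $|x_jy_j|\to1$. Moreover, $X_j$ is a system satisfying (H) in the ball of radius $j$.

Pass to a subsequence along which the sets of triples $(z,\ell_z,n_z)$ converge locally in the Hausdorff sense, allowing $n_z=\infty$. We may assume that the triples of $x_j,y_j$ converge to triples at points $x,y$. Let $X$ be the set of limit positions. Choose any one limit triple at each position, and replace the order $\infty$ by $7$. Every such choice makes $X$ a system satisfying (H). By Theorem~\ref{thm:unit}, any limit axes at two distinct points at distance at most $1$ are compatible. In particular $\ell_x$ and $\ell_y$ are compatible. We also have:
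\begin{itemize}
\item[($\dagger$)] If $y\notin\ell_x$, and $z_j\in X_j$ tends to $y$, then $z_j\in\ell_{y_j}$ for large $j$.
\end{itemize}
Otherwise $y$ would carry two limit axes at the angle $\iota$, and $\ell_x$ would pass through $y$ by Lemma~\ref{lem:three}.

We now show that $\ell_{x_j}$ and $\ell_{y_j}$ are compatible for large $j$, which is a contradiction. By Lemma~\ref{lem:ring}, every ring of radius less than $0.98$ is a pentagon, so all rotations used below have order $5$. We write $g,h$ for $g_{x_j}^{\pm1},g_{y_j}^{\pm1}$ with suitable signs.

{\bf Case 1.} \emph{One point lies on the axis of the other, say $x\in\ell_y$.} If $x_j\notin\ell_{y_j}$, its ring is arbitrarily small, and Lemma~\ref{lem:ring} makes the axes compatible. So let $x_j\in\ell_{y_j}$. If also $y\in\ell_x$, the same argument reduces us to equal axes.

Otherwise the limit axes meet at $x$ at the angle $\iota$. The point $gh^2gy_j\in X_j$ then tends to $y$, and is as far from $x_j$ as $y_j$ is. By ($\dagger$) it equals $y_j$. So $\chi_0=72\dg$ for the pair $x_j,y_j$, and by \eqref{eq:chi} its axes meet at the angle $\iota$.

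{\bf Case 2.} \emph{Neither point lies on the axis of the other.} Let $\Sigma$ be the star containing $\ell_x,\ell_y$, and let $x$ have the smaller radius. By \eqref{eq:dist}, the icosahedron through $x$ has edge $e\leq1$.

Let $e<1$. Going around the ring of $x$ about $\ell_y$ and using Lemma~\ref{lem:three}, we see that all limit axes at its vertices are in $\Sigma$. So the sides of the ring of $x_j$ are small oblique pairs for large $j$, and Lemma~\ref{lem:ring} makes the axes compatible.

Let $e=1$. Then $x,y$ are adjacent vertices, and $g^{-1}hx_j$ tends to $y$. By ($\dagger$) it lies on $\ell_{y_j}$. The angle between the axes tends to $\iota$, so they are compatible by Lemma~\ref{lem:twist}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The local groups are conjugate and the kernel is not empty, so all their rotations have order $1$, $2$, $3$, $4$ or $6$. Apart from the $32$ point groups, the finite subgroups of $\mathrm O(3)$ with this property are $S_8$, $D_{4d}$, $S_{12}$ and $D_{6d}$. By \cite[Theorem 5.1]{DGLS}, neither $S_8$ nor $D_{4d}$ is the local group of a Delone set with equivalent $2R$-clusters.

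For the other two we use Shtogrin's argument. Let $d$ be the least distance from a point of $X$ to a point off its six-fold axis. The $S_{12}$-orbit of such a point contains a regular hexagon or dodecagon with side less than $d$. Each vertex of this polygon has a neighbor off its own axis, a contradiction.
\end{proof}

\section{Concluding remarks}

The compactness argument gives no explicit value of $k$. In the plane the kernel meets every closed disk of radius $2R$ \cite{DS22}, and it would be interesting to find the best constant in space.

One may also ask whether clusters of radius smaller than $2R$ would suffice. No radius below $\sqrt3R$ does. The lattice spanned by a hexagonal lattice and a sufficiently short perpendicular vector has collinear clusters of any such radius.

\appendix

\section{Computational details}\label{appendix}

\begin{lemma}\label{lem:twist}
Let $n_x=n_y=5$, $g=g_x^{\pm1}$, $h=g_y^{\pm1}$ and $p=hx\neq x$. Suppose that $y^*=g^{-1}p$ lies on $\ell_y$. Then $\ell_x$ and $\ell_y$ are compatible, or their directions make the angle $35.3\ldots\dg$. Under {\rm(H)}, the pair $x,y$ is not critical.
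\end{lemma}

\begin{proof}
The triangle $xy^*p$ is equilateral, with side $s'$. Each of $g,h$ fixes one of its vertices and takes a second to the third. So each axis is an axis of one of the two icosahedra having this triangle as a face. If it is the same icosahedron, the axes are compatible. Otherwise the cosine of the angle between them is $\pm(\cos^2\alpha_0-\sin^2\alpha_0\cos\phi)=\pm0.8157$, where $\phi=138.19\dg$ is the dihedral angle of the icosahedron.

Suppose the pair is critical, so that the icosahedra differ. Put $z=gh^{-1}x\in X$. The triangles $xy^*(g^{-1}y^*)$ and $xy^*(h^{-1}x)$ are the other faces of the two icosahedra at the edge $xy^*$. They enclose the angle $360\dg-2\phi=83.62\dg$. Applying $g$, we see that $xpz$ is equilateral and makes this angle with $xpy^*$, on the side of the icosahedron of $\ell_y$.

Hence $|y^*z|=2s'/\sqrt3$. In the bisector plane of $xp$, the segment $y^*z$ makes the angle $48.19\dg$ with the face, and $\ell_y$ makes the angle $52.62\dg$. So $z$ is at distance $0.089s'$ from $\ell_y$, at height $1.151s'$ from $y^*$.

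The height $t$ of $y$ satisfies $1=s'^2+t^2-\sqrt\nu\,s't$, so $s't\geq(s'^2-1)/\sqrt\nu\geq0$. Therefore
\[|yz|^2\leq1+s'^2/3-1.25s't\leq4/3,\]
and $z$ is in range of $y$. The point $z_1=h^{-1}z$ is at distance $d=0.105s'$ from $z$, and at distance $s'$ from $x$. So $g^{-1}z_1\in X$. This point is within $d$ of $h^{-1}x$, and so is in range of $y$.

Thus $hg^{-1}z_1\in X$ is at distance $d$ from $x$ and $s'$ from $p$. By \eqref{eq:axial} it lies on $\ell_x$. But $\ell_x$ makes the angle $\alpha_0$ with $xp$, which forces $d=\sqrt\nu\,s'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tetra}
No critical pair has both $p=hx\in\ell_x$ and $q=gy\in\ell_y$.
\end{lemma}

\begin{proof}
The equations $2\cos\alpha=\lambda\sin\alpha'$ and $2\cos\alpha'=\lambda\sin\alpha$ give $\alpha=\alpha'$, $s=1.0135$, $\theta=60.89\dg$ and $\chi_0=69.79\dg$. We may take the longitudes of $g^{-1}y,\ p,\ q,\ h^{-1}x$ to be $-\chi_0,\ 0,\ \chi_0,\ 2\chi_0$.

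The point $h^{-1}x$ is at distance $1$ from both $y$ and $q$. So $z=g^{-1}h^{-1}x$ is its mirror image in the plane through $\ell_x$ and $y$, and has longitude $-2\chi_0$. Symmetrically, $z'=h^{-1}g^{-1}y$ has longitude $3\chi_0$, and $|xz'|=1$. Formula \eqref{eq:pq} with $\Delta=360\dg-5\chi_0$ gives $0.17<|zz'|<0.172$.

So $gz'\in X$ is in range of $y$, and $hgz'\in X$ is at distance $|zz'|$ from $x$ and $1$ from $p$. By \eqref{eq:axial} it lies on the line $xp$. Then $|zz'|=s-1<0.02$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:perp}
In the notation of the proof of Theorem~\ref{thm:unit}, let $\cos\alpha,\cos\alpha'<0.005$, $\rho\geq\mu$ and $\psi\leq36\dg$. Then $y$ has a mate off $\ell_y$.
\end{lemma}

\begin{proof}
We have $s'>1.1755$, and \eqref{eq:cyl} gives $\rho<0.855$ and $\psi>35.6\dg$. Take $x$ as the origin and the upward ray as the third coordinate axis. Up to errors of $0.006$ and $0.01$, respectively,
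\[y=(1,0,0),\qquad p=(0.69,0.50,0.81).\]
The unit direction of $\ell_y$ has inner product $\pm\cos\alpha'$ with $x-y$ and $p-y$. So it is $\pm(0,-0.85,0.526)$, up to $0.03$. Let $g$ be the rotation through $+72\dg$ about the third axis, and let $p=hx$. Up to errors of $0.1$,
\begin{gather*}
g^{-1}p=(0.69,-0.50,0.81),\qquad h^{-1}g^{-1}p=(0.50,-0.81,0.31),\\
gh^{-1}g^{-1}p=(0.92,0.23,0.31).
\end{gather*}
Each rotation is applied to a point in range, so the last point belongs to $X$. It is within $0.5$ of $y$, and farther than $0.25$ from $\ell_y$.
\end{proof}

\end{document}
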